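# A short proof of the stronger Bass conjecture for relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Ogle and Ramsey proved that nilpotency of Connes' periodicity operator, on the non-elliptic cyclic cohomology of rapid decay algebras, passes from the peripheral subgroups of a relatively hyperbolic group to the whole group. We give a short proof. It rests on one displacement estimate, obtained by summing a discrete form $\tau\,dF$ around loops in the coned-off Cayley graph. The proof needs no conjugacy bound for the peripheral subgroups, and the same estimate recovers the conjugacy bound for the group.

## Introduction

The Hattori–Stallings trace assigns to a finitely generated projective module over a group ring a function on the conjugacy classes of the group. Call a class *non-elliptic* if its elements have infinite order. Over $\mathbb C[G]$, the conjecture of Bass [Ba] predicts that the trace vanishes on such classes. The trace lifts to Chern characters $ch_n^k:K_n\to HC_{n+2k}$ with $S\circ ch_n^k=ch_n^{k-1}$, where $S$ is the periodicity operator [Co], [Ka]. One can therefore attack the conjecture by showing that $S$ is nilpotent on the non-elliptic summands of Burghelea's decomposition [Bur]; see [Ec], [Ji], [Em].

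Ji, Ogle and Ramsey [JOR1] extended this method to the rapid decay algebras $H_{\mathcal B,L}(G)\subset \ell^1(G)$, where $L$ is a word length and $\mathcal B$ is a class of bounding functions. Write $HC^*_{\mathcal B}(G)_x$ for the summand of the continuous cyclic cohomology of this algebra at a conjugacy class $x$. The group lies in the class $\mathscr C_{\mathcal B}(\mathbb C)$ if, for each non-elliptic $x$, some power of $S$ vanishes on $HC^*_{\mathcal B}(G)_x$. For the polynomial class $\mathcal P$, the algebra has the same topological $K$-theory as $\ell^1(G)$ [Jo], and [JOR1] proposes the following conjecture.

**$\ell^1$-Stronger Bass Conjecture ($\ell^1$-SrBC).** *For every non-elliptic class $x$ and all $n,k$, the following composition vanishes:*
$$K_n(\ell^1(G))\cong K_n(H_{\mathcal P,L}(G))\xrightarrow{\,ch_n^k\,}HC^t_{n+2k}(H_{\mathcal P,L}(G))\xrightarrow{\,\pi_x\,}HC^t_{n+2k}(H_{\mathcal P,L}(G))_x .$$

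Proofs of the Bass conjecture and of its $\ell^1$ version for all discrete groups have recently been announced [OA1], [OA2]. Those statements concern the trace on $K_0$. Nilpotency of $S$ is a different property, and it fails for some groups.

An outline of the paper follows. Section 1 holds for arbitrary groups. There we show that the summand at the class of $h$ can be computed in any subgroup $A$ which contains the centralizer $G_h$ and satisfies
$$d(u,A)\le C\,d(u,hu)\qquad\text{for all }u\in G. \tag{$*$}$$
In Section 2 we prove $(*)$ for relatively hyperbolic groups and deduce the main theorem. As in [JOR1, Theorem 2.2.11], the group is finitely generated.

**Theorem A.** *Let $\mathcal P\subset\mathcal B$, let $G$ be a finitely generated group hyperbolic relative to $H_1,\dots,H_m$, and let $x$ be a non-elliptic conjugacy class of $G$.*

(i) *If $h\in x\cap H_i$ and $x'$ is the class of $h$ in $H_i$, then restriction is an isomorphism $HC^*_{\mathcal B}(G)_x\cong HC^*_{\mathcal B}(H_i)_{x'}$ commuting with $S$.*

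(ii) *If $x$ meets no $H_i$, then $S=0$ on $HC^*_{\mathcal B}(G)_x$.*

*Hence $G$ is in $\mathscr C_{\mathcal B}(\mathbb C)$ if and only if every $H_i$ is. When this holds for $\mathcal B=\mathcal P$, the group $G$ satisfies $\ell^1$-SrBC.*

This contains Theorem A of [JOR1], which also assumes that each $H_i$ has a *$\mathcal B$-solvable conjugacy bound*. That condition asks, for each element $h$ of infinite order, for an $f\in\mathcal B$ such that every conjugate $y$ of $h$ equals $g^{-1}hg$ for some $g$ with $L(g)\le f(L(y))$. The main step in [JOR1] is the next theorem. We do not need it, but it follows at once from the same estimate.

**Theorem B.** *With $G$ and $\mathcal B$ as above, if every $H_i$ has a $\mathcal B$-solvable conjugacy bound, then so does $G$.*

The proof in [JOR1] builds on Bumagin's solution of the conjugacy problem [Bu], follows quasi-geodesics through peripheral cosets case by case, and then passes to the cohomology of centralizers. Antolín and Sale [AS] sharpened Theorem B using thin hexagons, Osin's polygon estimate and a special generating set. The argument below works directly with the isoperimetric inequality that defines relative hyperbolicity. It uses no thin polygons, quasi-geodesics or bounded coset penetration. From the theory of relatively hyperbolic groups it quotes only the two undistortion facts in §2.1, both of which [JOR1] also uses.

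Several ingredients are borrowed.

- The coordinates and homotopy in §1.2 go back to Nistor [Ni] and Ji [Ji]. Engel [En] writes them out for rapid decay algebras with $A=G_h$. Retracting onto $H_i$ instead is what makes conjugacy bounds unnecessary.
- The calculation in §1.3 is the classical one for a derivation [Go], [Lo, §4.1].
- Bounding area from below by a cochain with bounded coboundary is a standard method [Ge], and the cochain $\tau\,dF$ imitates the coarea inequality.
- Estimates like $(*)$ are known. One for parabolic elements is derived from work of Druţu and Sapir in the proof of [JOR1, Lemma 2.2.9]. The shortest path in §2.2 plays the role of the minimal conjugator in [AS], and Step 2 there is a form of Osin's lemma on isolated components [Os, Lemma 2.27].

The removal of the conjugacy hypothesis is asserted in [JOR2], by an argument with simplicial resolutions, so we claim novelty only for the proof. We do not use [JOR2]; see Remark 1.2.2.

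## 1. Cyclic cohomology at a conjugacy class

### 1.1. Preliminaries

A *bounding class* is a set of positive non-decreasing functions on $[0,\infty)$ which contains $1$, is closed under positive rational linear combinations, and contains a majorant of the composite of any two of its members. The class $\mathcal P$ consists of the positive rational combinations of the powers of $1+t$. We always assume $\mathcal P\subset\mathcal B$. Then products and linear reparametrizations of members of $\mathcal B$ are majorized by members of $\mathcal B$.

Let $G$ be a group with length function $L$, and put $d(u,v)=L(u^{-1}v)$. The algebra $H_{\mathcal B,L}(G)$ consists of the sums $\sum\lambda_g g$ for which all the seminorms $\sum|\lambda_g|f(L(g))$, $f\in\mathcal B$, are finite. For a conjugacy class $x$, set
$$N^{cy}_n(G)_x=\{(g_0,\dots,g_n): g_0\cdots g_n\in x\},\qquad w(g_0,\dots,g_n)=\sum_j L(g_j).$$
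A function $\varphi$ on this set is *$\mathcal B$-bounded* if $|\varphi|\le f\circ w$ for some $f\in\mathcal B$. Equivalently, $|\varphi|\le\prod_j f(L(g_j))$ for some $f\in\mathcal B$. So these functions are exactly the continuous cochains on $H_{\mathcal B,L}(G)$ supported at $x$. They do not change if $L$ is replaced by a bi-Lipschitz equivalent length.

Faces, degeneracies and rotations do not increase $w$. The $\mathcal B$-bounded cochains therefore form a cocyclic vector space. Its Hochschild and cyclic cohomology groups, $HH^*_{\mathcal B}(G)_x$ and $HC^*_{\mathcal B}(G)_x$, fit into Connes' natural exact sequence [Co], [Lo, Ch. 2]
$$\cdots\to HH^{n+1}\xrightarrow{B}HC^{n}\xrightarrow{S}HC^{n+2}\to HH^{n+2}\to\cdots. \tag{1.1.1}$$

### 1.2. Restriction to a subgroup

**Proposition 1.2.1.** *Let $h\in G$, and let $A\supset G_h$ be a subgroup satisfying $(*)$, with the length restricted from $G$. Let $x$ and $x'$ be the classes of $h$ in $G$ and in $A$. Then restriction $HC^*_{\mathcal B}(G)_x\to HC^*_{\mathcal B}(A)_{x'}$ is an isomorphism commuting with $S$.*

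*Proof.* The map
$$u=(u_0,\dots,u_n)\longmapsto(u_n^{-1}hu_0,\ u_0^{-1}u_1,\ \dots,\ u_{n-1}^{-1}u_n)$$
identifies $G_h\backslash G^{n+1}$ with $N_n^{cy}(G)_x$. Indeed, the product of the entries is $u_n^{-1}hu_n$. This determines $u_n$ modulo $G_h$, and the entries then determine the other $u_j$. In these coordinates the $j$-th face deletes $u_j$, and
$$w(u)=d(u_n,hu_0)+\sum_{j=1}^n d(u_{j-1},u_j).$$
The same description holds for $A$, in which the centralizer of $h$ is again $G_h$.

Choose a shortest element $t$ in each right coset of $A$, and put $r(at)=a$ for $a\in A$. Then $r:G\to A$ is an $A$-equivariant retraction with $d(g,rg)=d(g,A)$. The triangle inequality along $u_j,\dots,u_n,hu_0,\dots,hu_j$ gives $d(u_j,hu_j)\le w(u)$. Hence, by $(*)$,
$$d(u_j,ru_j)\le C\,w(u)\qquad(0\le j\le n).$$
Define
$$(r^*\psi)(u)=\psi(ru_0,\dots,ru_n),\qquad(\Pi\varphi)(u)=\sum_{j=0}^n(-1)^j\varphi(u_0,\dots,u_j,ru_j,\dots,ru_n).$$
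Repeating an entry does not change $w$, and moving an entry a distance $\delta$ changes $w$ by at most $2\delta$. So every tuple on the right has weight at most $(1+2C(n+1))\,w(u)$. Thus $r^*$ and $\Pi$ preserve $\mathcal B$-boundedness. They also preserve $G_h$-invariance.

The map $r^*$ commutes with the Hochschild coboundary $b$, and $\mathrm{res}\circ r^*=\mathrm{id}$. The usual prism identity reads $b\Pi+\Pi b=r^*\circ\mathrm{res}-\mathrm{id}$. So restriction is an isomorphism on Hochschild cohomology. It is a map of cocyclic spaces, so it commutes with $S$. By (1.1.1), the five lemma and induction on the degree, it is an isomorphism on cyclic cohomology. //

**Remark 1.2.2.** The Hochschild isomorphism requires an estimate of this kind. The $0$-cochain $\varphi(u)=d(u,A)$ satisfies $|b\varphi|\le w$, and $b\varphi$ restricts to zero on $A$. If restriction is injective on $HH^1_{\mathcal B}$, then $\varphi$ differs by a constant from a $\mathcal B$-bounded cochain, so $d(u,A)\le f(d(u,hu))$ for some $f\in\mathcal B$. For $A=G_h$ this is the conjugacy bound at $h$. Where that bound fails, the Hochschild isomorphism stated in [JOR2, Theorem A] therefore cannot be given by restriction to the centralizer.

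### 1.3. Vanishing of the periodicity operator

**Proposition 1.3.1.** *Let $A$ be a group with length function $L$, and let $x$ be the class of $h\in A$. Suppose that $\chi:A\to\mathbb Z$ is a homomorphism with $\chi(h)\neq0$ and $|\chi|\le C(1+L)$. Then $S=0$ on $HC^*_{\mathcal B}(A)_x$.*

*Proof.* Let $\varphi$ be a $\mathcal B$-bounded cyclic $n$-cocycle at $x$. The cochain
$$\psi(a_0,\dots,a_{n+1})=\chi(a_{n+1})\,\varphi(a_{n+1}a_0,a_1,\dots,a_n)$$
is $\mathcal B$-bounded. Additivity of $\chi$ gives
$$b\psi(a_0,\dots,a_{n+2})=\chi(a_{n+2})\,b\varphi(a_{n+2}a_0,a_1,\dots,a_{n+1})=0.$$
By definition, $B\psi$ is the signed sum over cyclic permutations of
$$\psi(1,a_0,\dots,a_n)+(-1)^n\psi(a_0,\dots,a_n,1).$$
Since $\chi(1)=0$ and $\varphi$ is cyclic, this expression equals $(-1)^n\chi(a_n)\varphi(a_0,\dots,a_n)$. Therefore
$$B\psi=(-1)^n\big(\chi(a_0)+\dots+\chi(a_n)\big)\varphi=(-1)^n\chi(h)\,\varphi .$$
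So $B$ is onto, and $S=0$ by (1.1.1). //

### 1.4. From nilpotency to the Chern character

The groups $HC^t_*$ are cycles modulo boundaries, with no closure taken. Passing from cohomology to homology therefore takes a little more than Hahn–Banach.

**Proposition 1.4.1.** *Every group in $\mathscr C_{\mathcal P}(\mathbb C)$ satisfies $\ell^1$-SrBC.*

*Proof.* Fix a non-elliptic class $x$. Let $(E,\partial)$ be the $x$-summand of the total complex of the cyclic bicomplex of $H_{\mathcal P,L}(G)$. It is a complex of Fréchet spaces, on which $S$ acts as a continuous chain map, and its continuous dual computes $HC^*_{\mathcal P}(G)_x$. By hypothesis there is a power $T=S^q$ such that every continuous cocycle $\varphi$ satisfies $\varphi T=\psi\partial$ for some continuous $\psi$.

Let $z$ be a cycle. Every continuous cocycle kills $Tz$, so $Tz=\lim\partial y_j$ by Hahn–Banach. In each degree, the continuous functionals on the Fréchet space $E/\overline{\partial E}$ are the cocycles. The identity $\varphi(Ty)=\psi(\partial y)$ thus shows that $\partial y\mapsto[Ty]$ is a well-defined, weakly continuous map $\partial E\to E/\overline{\partial E}$. It is then bounded, and hence continuous because its domain is metrizable. So $[Ty_j]$ is Cauchy and converges to some $[y]$, and
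$$\partial y=\lim\partial Ty_j=T^2z.$$
Thus $S^{2q}=0$ on the homology of $E$, and $\pi_x\, ch_n^k=S^{2q}\,\pi_x\, ch_n^{k+2q}=0$. //

## 2. Relatively hyperbolic groups

### 2.1. The isoperimetric inequality

Let $X$ be a finite generating set of $G$, with word length $L$ and word metric $d$. Put $\Phi=F(X)*H_1*\dots*H_m$. We use Osin's definition [Os], as does [JOR1]. The group $G$ is *hyperbolic relative to $H_1,\dots,H_m$* if there are a finite subset $\mathcal R$ of the kernel of $\Phi\to G$ and a constant $\kappa$ with the following property. Each word of length $\ell$ in $X^{\pm1}\sqcup H_1\sqcup\dots\sqcup H_m$ that is trivial in $G$ equals, in $\Phi$, a product of at most $\kappa\ell$ conjugates of elements of $\mathcal R^{\pm1}$. This condition does not depend on $X$.

We assume it from now on, and we quote two standard facts.

**(U1)** Each $H_i$ is finitely generated, and its word length is bi-Lipschitz equivalent to $L|_{H_i}$ [Os, Theorem 1.1 and Lemma 5.4].

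**(U2)** If $h$ has infinite order and is not conjugate into any $H_i$, then $L(h^k)\ge\alpha|k|-\beta$ for some $\alpha>0$, $\beta\ge 0$ and all $k\in\mathbb Z$ [Os, Theorem 1.14].

Let $K$ be the coned-off Cayley graph. Its vertices are the elements of $G$ and, for each $i$, the left cosets of $H_i$. Each $g\in G$ is the *origin* of an edge to $gs$ for each $s\in X$, and of an edge to $gH_i$ for each $i$. Write $\bar e\in G$ for the origin of an edge $e$. All edges have length one, and $d_K$ is the path metric, so $d_K\le d$ on $G$. The group $G$ acts on $K$ from the left, respecting origins. The vertex $gH_i$ has stabilizer $gH_ig^{-1}$, and the vertices in $G$ have trivial stabilizer.

Let $c=(v_0,e_1,v_1,\dots,e_\ell,v_\ell)$ be a path, whose edges may be crossed in either direction, and write $|c|=\ell$. For real functions $\tau$ on $G$ and $F$ on the vertices of $K$, put
$$\int_c\tau\,dF=\sum_{j=1}^\ell\tau(\bar e_j)\big(F(v_j)-F(v_{j-1})\big).$$

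**Lemma 2.1.1.** *There is an integer $M\ge1$ such that*
$$\Big|\int_c\tau\,dF\Big|\le M|c|$$
*whenever $c$ is closed, $\tau$ is $1$-Lipschitz for $d$, and $F$ is $1$-Lipschitz for $d_K$.*

*Proof.* A word read from an element of $G$ traces a path in $K$, a letter $a\in H_i$ being read as $u\to uH_i\to ua$. The integral along this path depends only on the starting point and on the image of the word in $\Phi$, because the relations of $\Phi$ only insert or delete backtracks.

Start $c$ at an element of $G$. It is then traced by a word of length at most $|c|$ which is trivial in $G$. So $\int_c\tau\,dF$ is a sum of at most $\kappa|c|$ terms $\pm\int_{gc_R}\tau\,dF$, where $g\in G$ and $c_R$ is the loop traced from $1$ by a fixed word for $R\in\mathcal R$. The increments of $F$ around a loop sum to zero, so in such a term we may replace $\tau$ by $\tau-\tau(g)$. The term is therefore at most $\sum_{e\in c_R}L(\bar e)$ in absolute value. As $\mathcal R$ is finite, these sums are bounded. //

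Note that the indicator function of any set of vertices is an admissible $F$. A first application is the familiar almost malnormality of the $H_i$.

**Lemma 2.1.2.** *An element $h$ of infinite order fixes at most one vertex of $K$. In particular, if $h\in H_i$ then $G_h\subset H_i$.*

*Proof.* Suppose $h$ fixes $v\ne v'$. Let $p$ be a geodesic from $v$ to $v'$, with first edge $e$. Apply Lemma 2.1.1 to $p$ followed by the reverse of $h^kp$, with $F$ the indicator of $v$ and $\tau=d(\bar e,\cdot)$. This gives $d(\bar e,h^k\bar e)\le2M|p|$ for all $k$, which is impossible because balls in $G$ are finite.

If $h\in H_i$ and $g\in G_h$, then $h$ fixes both $H_i$ and $gH_i$, so $g\in H_i$. //

### 2.2. The displacement estimate

**Proposition 2.2.1.** *There is a constant $C$ such that the following hold for all $g\in G$ and all $h\in G$ of infinite order.*

(i) *If $h\in H_i$, then $d(g,H_i)\le C\,d(g,hg)$.*

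(ii) *If $h$ is not conjugate into any $H_i$, then $d(g,\langle h\rangle)\le C\,\big(d(g,hg)+L(h)\big)$.*

*Proof.* We treat both cases together. Let $Z\subset K$ be the union of the $\langle h\rangle$-translates of a Cayley graph geodesic from $g$ to $hg$.

- In case (i), let $Y$ be the vertex $H_i$, and put $A=H_i$ and $\ell=d(g,hg)$.
- In case (ii), let $Y$ be the union of the $\langle h\rangle$-translates of a Cayley graph geodesic from $1$ to $h$, and put $A=\langle h\rangle$ and $\ell=d(g,hg)+L(h)$.

In both cases $\ell\ge1$, the subgraphs $Y$ and $Z$ are $h$-invariant, and $h$ fixes no vertex outside $Y$. (In case (i) this is Lemma 2.1.2.) We must show that $d(g,A)\le C\ell$. The function $d(\cdot,A)$ is $h$-invariant. So if $Y$ meets $Z$, which can happen only in case (ii), then $d(g,A)\le\ell$.

Otherwise, let $p=(v_0,e_1,\dots,e_D,v_D)$ be a shortest path in $K$ from $Y$ to $Z$. The function $\eta=d_K(\cdot,Y)$ is $h$-invariant, with $\eta(v_j)=j$ and $\eta\ge D$ on $Z$. For $k\ge1$, form a closed path $c_k$ as follows: follow $p$, go from $v_D$ to $h^kv_D$ within $Z$, follow $h^kp$ backwards, and return to $v_0$ within $Y$. This can be done with
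$$|c_k|\le2D+k\ell .$$

*Step 1: $p$ is short in $K$.* Take $F=\min(\eta,D)$ and $\tau=d(\cdot,\{\bar e_1,\dots,\bar e_D\})$. The function $F$ is constant on $Y$ and on $Z$, and $\tau$ vanishes at each $\bar e_j$. So only $h^kp$ contributes to the integral over $c_k$, and Lemma 2.1.1 gives
$$\sum_{j=1}^D\tau(h^k\bar e_j)\le M(2D+k\ell). \tag{2.2.2}$$

Put $\rho=4M+2$ and $n=2(2\rho+3)V$, where $V$ is the cardinality of a closed $\rho$-ball in $(G,d)$. Fix $j$, and suppose $\tau(h^k\bar e_j)\le\rho$. Then $h^k\bar e_j$ lies in the $\rho$-ball about some $\bar e_{j'}$. Since $\eta(h^k\bar e_j)\in\{j-1,j\}$ and $\eta(\bar e_{j'})\in\{j'-1,j'\}$, we have $|j-j'|\le\rho+1$. The elements $h^k\bar e_j$ are distinct, so this happens for at most $(2\rho+3)V=n/2$ values of $k$. Hence
$$\sum_{k=1}^n\tau(h^k\bar e_j)\ge\rho n/2=(2M+1)n .$$
Summing (2.2.2) over $1\le k\le n$ now gives $(2M+1)nD\le Mn(2D+n\ell)$, that is,
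$$D\le Mn\ell .$$

*Step 2: the ends of $p$ are close in $G$.* The vertices $v_1,\dots,v_{D-1}$ lie on neither $Y$ nor $Z$. Nor do they lie on $hp$. Indeed, if $v_j=hv_{j'}$, then applying $\eta$ gives $j=j'$, so that $h$ fixes a vertex outside $Y$.

Take for $F$ the indicator of $\{v_1,\dots,v_{D-1}\}$, and let $\tau=d(\bar e_1,\cdot)$. The integral over $c_1$ is $\tau(\bar e_1)-\tau(\bar e_D)$, so
$$d(\bar e_1,\bar e_D)\le M(2D+\ell)\le M(2Mn+1)\,\ell .$$

Finally, $\bar e_D$ is within $1+d(g,hg)$ of the orbit $\langle h\rangle g$. The element $\bar e_1$ lies in $A$ in case (i), and within $1+L(h)$ of $A$ in case (ii). Therefore
$$d(g,A)\le d(\bar e_1,\bar e_D)+\ell+2,$$
and $C=M(2Mn+1)+3$ will do. //

### 2.3. Proofs of the theorems

*Proof of Theorem A.* (i) The subgroup $A=H_i$ contains $G_h$ by Lemma 2.1.2, and satisfies $(*)$ by Proposition 2.2.1(i). So Proposition 1.2.1 applies. By (U1), the restricted length and the word length of $H_i$ give the same $\mathcal B$-bounded cochains.

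(ii) Choose $h\in x$ and put $A=G_h$. Since $d(u,hu)\ge1$, Proposition 2.2.1(ii) gives $(*)$ with constant $C(1+L(h))$. By Proposition 1.2.1, it suffices to show that $S=0$ at the class of $h$ in $A$.

For $a\in A$ we have $d(a,ha)=L(h)$, so $d(a,\langle h\rangle)\le2CL(h)$. The central subgroup $\langle h\rangle$ therefore has finite index $q$ in $A$. The transfer $A\to\langle h\rangle$ is the homomorphism $a\mapsto a^q$. Write $a^q=h^{\chi(a)}$. Then $\chi:A\to\mathbb Z$ is a homomorphism with $\chi(h)=q\neq0$, and (U2) gives
$$\alpha|\chi(a)|-\beta\le L(a^q)\le qL(a).$$
Now apply Proposition 1.3.1.

Every non-elliptic class of $G$ falls under (i) or (ii), and every non-elliptic class of an $H_i$ occurs as some $x'$ in (i). So $G\in\mathscr C_{\mathcal B}(\mathbb C)$ if and only if all the $H_i$ are in this class. The last assertion is Proposition 1.4.1. //

*Proof of Theorem B.* Let $h$ have infinite order and let $y=g^{-1}hg$, so that $L(y)=d(g,hg)$. If $h$ is not conjugate into any $H_i$, Proposition 2.2.1(ii) gives $g=h^kt$ with $L(t)\le C(L(y)+L(h))$. Then $y=t^{-1}ht$, as required.

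Otherwise we may assume $h\in H_i$, since changing the representative of the class changes conjugator lengths by a bounded amount. Proposition 2.2.1(i) gives $g=at$ with $a\in H_i$ and $L(t)\le CL(y)$. The element $tyt^{-1}=a^{-1}ha$ is conjugate to $h$ in $H_i$ and has length at most $(2C+1)L(y)$. By (U1) and the hypothesis on $H_i$, it equals $a_1^{-1}ha_1$ with $L(a_1)\le f(L(y))$, for some $f\in\mathcal B$ independent of $y$. Then $a_1t$ conjugates $h$ to $y$, and $L(a_1t)\le f(L(y))+CL(y)$. //

The constant $C$ does not depend on $h$. Applying the same argument to both members of a conjugate pair shows that if the bounds for the $H_i$ are uniform over non-elliptic classes, then so is the bound for $G$.
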